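\documentclass[10pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tr}[1]{{}^{t}\!#1}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Numbers of points in genus three]{Numbers of points in genus three:\\
the one value removed by Serre's obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^{2}$, or more generally $q=p^{2k}$ with $k$ odd and fixed, where $p$
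is a large prime. We determine all the integers that occur as the number of
points of a curve of genus $3$ over $\FF_q$. Exactly five integers of the Weil
interval are missing, two near the upper end and three near the lower end. The
asymmetry is due to Serre's obstruction, which separates Jacobians from their
quadratic twists. We express the obstruction on a pencil of bielliptic quartics
by a cubic polynomial. We then show that it takes both signs, using a theorem on
residue symbols that holds below the square root range of Weil's bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Serre's obstruction}

Curves are smooth, projective and geometrically connected. The \emph{trace}of a curve $X/\FF_q$ is $t(X)=q+1-\#X(\FF_q)$. In genus $1$ and $2$ the possible
traces can be read off from the classification of abelian varieties and their
polarizations \cite{Wa}, \cite{HNR}. In genus $3$ this method loses a sign,
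because of the following theorem of Oort and Ueno \cite{OU} and Serre
\cite[Appendix]{La1}.

\begin{theorem}\label{twist}
Let $(A,a)$ be a geometrically indecomposable principally polarized abelian
threefold over a field. There is a curve $X$ over this field whose Jacobian is
$(A,a)$ or a quadratic twist of $(A,a)$. If $X$ is not hyperelliptic, no
nontrivial quadratic twist of its polarized Jacobian is a Jacobian.
\end{theorem}

The twist is called \emph{Serre's obstruction}. Lachaud, Ritzenthaler and Zykin
\cite{LRZ} proved that over a subfield of $\mathbb{C}$ it is given by the square
class of a value of the Siegel modular form $\chi_{18}$. This settles the
question for any given threefold, and Ritzenthaler \cite{Ri} applied it to
particular finite fields. To prescribe a number of points, however, one must show
that the right sign occurs somewhere in an isogeny class.

\subsection{Numbers of points}

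We are thus led to the following question.

\begin{itemize}
\item \emph{Which integers are traces of curves of genus $3$ over $\FF_q$?}
\end{itemize}

For every $q$, Lauter \cite{La2} found a curve with
$|t|\geq 3\lfloor 2\sqrt q\rfloor-3$, with no control on the sign of $t$. For
$q=p^{2k}$ with $p$ and $k$ odd, Ibukiyama \cite{Ib} obtained $t=-6\sqrt q$. His
curves come from $\FF_p$, so that the obstruction disappears over $\FF_{p^2}$,
and this argument cannot give the opposite sign. Nart and Ritzenthaler \cite{NR}
obtained both $t=\pm6\sqrt q$ for large squares of characteristic $2$. Our main
result answers the question completely in the range of Ibukiyama's theorem, for
large $p$.

\begin{theorem}\label{main}
Let $k\geq1$ be odd and let $p$ be a prime, sufficiently large in terms of $k$.
Put $r=p^k$ and $q=r^2$. An integer $t$ is the trace of a curve of genus $3$ over
$\FF_q$ if and only if
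$$
|t|\leq 6r\qquad\text{and}\qquad t\notin\{\pm(6r-1),\ \pm(6r-2),\ 6r-3\}.
$$
Every such $t$ is the trace of a smooth plane quartic.
\end{theorem}

The values $\pm(6r-1)$ and $\pm(6r-2)$ are excluded by known arguments on
polarizations. Serre's obstruction removes exactly one more: there is a curve
with $q+1+6r-3$ points, but none with $q+1-6r+3$ points. We know of no published
determination of all the traces in genus $3$ for an infinite family of fields.
The lower bound on $p$ is ineffective, since we use Siegel's theorem on class
numbers.

The existence proof has two steps.

\begin{enumerate}
\item To a curve $H$ of genus $2$ with some extra structure we attach a pencil of
plane quartics, indexed by the Legendre parameter $\lambda$ of an elliptic curve
$E_\lambda$. The traces are $\pm t(H)\pm t(E_\lambda)$. The first sign is free,
and the second is the quadratic character of a cubic polynomial in $\lambda$.
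\item We take $E_\lambda$ supersingular and show that the second sign is not
constant. There are too few supersingular curves for Weil's bound to apply. We
restrict to those that come from $\FF_p$, of which there are at least
$p^{1/2-o(1)}$, and prove a theorem on arbitrary subsets of $\FF_p$ of that size
(Th.~\ref{residue}).
\end{enumerate}

The geometry of the first step goes back to Barth \cite{Ba}; see also
\cite{HLP} and \cite{RR}. The second step builds on a recent paper of Cochrane
\cite{Co}. Going beyond Hanson and Petridis \cite{HP}, he showed that the Legendre
symbol of $a+b$ cannot be constant on a product of two sets of size $10p^{2/5}$.
We borrow his ideas of multiplying Stepanov's auxiliary functions by polynomials
in the parameters, and of proving nonvanishing by local expansions and a
Wronskian. His theorem concerns linear polynomials. We need polynomials of higher
degree, and reach them by an induction on differential operators.

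The pencil is constructed in \S\ref{part1} and the residue symbols are studied in
\S\ref{part2}; these two sections are independent. In \S\ref{part3} we find the
curves $H$, treat the ends of the Weil interval, prove Th.~\ref{main}, and say
what remains open.

\section{Bielliptic quartics}\label{part1}

In this section $q$ is any odd prime power and $\chi$ is the quadratic character
of $\FF_q$, with $\chi(0)=0$. We write $E_\lambda$ for the curve
$y^2=x(x-1)(x-\lambda)$.

\subsection{The twisting polynomial}\label{marked}

A \emph{marked curve} is a curve of genus $2$ over $\FF_q$ given by an equation
$$
H:\ y^2=b(x)F(x),\qquad b=x^2-\delta,\quad F=a_0+a_1x+\dots+a_4x^4,
$$
with $bF$ separable of degree $6$, together with an element
$\rho\in\FF_q^\times$ such that $F_+F_-=\rho^2$. Here and below the subscript
$\pm$ denotes the value at $x=\pm\sqrt\delta$. Polynomials are viewed as binary
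forms when they are evaluated on $\PP^1$.

Put $v(x)=\tr{(1,x,x^2)}$. We identify a polynomial $\xi$ of degree at most $2$
with its column of coefficients, so that $\xi(x)=\tr{\xi}\,v(x)$. The symmetric
matrices with $\tr{v}Mv=F$ are
$$
M=\begin{pmatrix}
a_0&a_1/2&\theta\\ a_1/2&a_2-2\theta&a_3/2\\ \theta&a_3/2&a_4
\end{pmatrix}.
$$
We replace $\theta$ by the affine coordinate $\lambda$ defined by
\begin{equation}\label{lambda}
\rho(2\lambda-1)=\tr{v_+}Mv_-=4\delta\theta+a_0-a_2\delta+a_4\delta^2 .
\end{equation}
The \emph{twisting polynomial} of $H$ is the cubic $g_H(\lambda)=\det M$.

\begin{lemma}\label{cubic}
\begin{enumerate}
\item The polynomial $g_H$ has three distinct roots. It is irreducible if $F$ has
an irreducible factor of degree $3$.
\item The roots of $g_H$ determine $H$ over $\overline{\FF}_q$, up to a number of
possibilities bounded by an absolute constant.
\item If $a_1=a_3=0$, then $\det M=(a_2-2\theta)(a_0a_4-\theta^2)$, and the root
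$\theta=a_2/2$ corresponds to $\lambda=0$ or $\lambda=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the three partitions of the roots $x_1,\dots,x_4$ of $F$ into pairs gives
a factorization $F=\xi\xi'$. It therefore gives a singular matrix
$M=(\xi\,\tr{\xi'}+\xi'\,\tr{\xi})/2$. These three matrices are distinct, and
Galois permutes them as it permutes the partitions. This proves (1).

Let $z_i=(x_i-\sqrt\delta)/(x_i+\sqrt\delta)$. For the partition
$\{1,2\},\{3,4\}$, formula \eqref{lambda} gives
$$
4(2\lambda-1)^2=\frac{(\xi_+\xi'_-+\xi_-\xi'_+)^2}{\xi_+\xi'_+\xi_-\xi'_-}
=\frac{z_1z_2}{z_3z_4}+2+\frac{z_3z_4}{z_1z_2}.
$$
So the roots determine $z_1z_2/z_3z_4$, $z_1z_3/z_2z_4$ and $z_1z_4/z_2z_3$ up to
order and inversion. The products of these in pairs are the numbers
$(z_1/z_i)^2$. Since $H$ is the double cover branched at $0,\infty,z_1,\dots,z_4$,
we get (2). Assertion (3) is a direct computation.
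\end{proof}

\subsection{Counting points}

Fix $\lambda\in\FF_q$ with $\lambda(\lambda-1)g_H(\lambda)\neq0$, and
$\kappa\in\FF_q^\times$. Let $G(\xi)=\tr{\xi}M^{-1}\xi$ and $L=u_0+u_1x$. In the
plane with coordinates $(u_0:u_1:w)$, consider the quartic
$$
C:\quad G(L^2-\kappa w^2b)=0 .
$$

\begin{proposition}\label{pencil}
The quartic $C$ is smooth, and
$$
t(C)=\chi(-g_H(\lambda))\,\bigl(\chi(\kappa)\,t(H)+\chi(\rho)\,t(E_\lambda)\bigr).
$$
\end{proposition}

\begin{proof}
Write $g=g_H(\lambda)$. The equation is
$$\kappa^2G(b)w^4-2\kappa G(L^2,b)w^2+G(L^2)=0.$$
It defines a smooth curve if $G(b)\ne0$ and if the two binary quartics $G(L^2)$
and $G(L^2,b)^2-G(b)G(L^2)$ are separable. The cross products
$v_-\times v_+=2\sqrt\delta\,b$ and
$L^2\times(v_-\times v_+)=L_+^2v_--L_-^2v_+$ give
\begin{align*}
\delta g\,G(b)&=\rho^2\lambda(1-\lambda),\\
4\delta g\,\bigl(G(b)G(L^2)-G(L^2,b)^2\bigr)
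&=F_-L_+^4-2\rho(2\lambda-1)L_+^2L_-^2+F_+L_-^4 .
\end{align*}
The last form is separable because $\lambda\neq0,1$. The conic with matrix $M$
meets the conic $v(\PP^1)$ in four distinct points, so the dual conics also meet
transversally. These are the conic $\mathcal K:G=0$ and the image of
$L\mapsto L^2$. Hence $G(L^2)$ is separable, and $C$ is smooth.

We count points along the map $C\to\mathcal K$, $(L:w)\mapsto L^2-\kappa w^2b$.
Let $N(\xi)=\xi_+\xi_-$ be the resultant of $\xi$ and $b$. The rational points
above $\xi\in\mathcal K(\FF_q)$ with $w=1$ are the square roots of $\kappa b$
modulo $\xi$. There is one more point, with $w=0$, exactly when $\xi$ has a double
root. Whether $\xi$ has two rational roots, none, or a double root, the total is
$$
1+\sum_{x\in\PP^1(\FF_q),\ \xi(x)=0}\chi(\kappa b(x))+\chi(N(\xi)).
$$
For fixed $x$, the restriction of $G$ to the plane $\xi(x)=0$ has determinant
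$F(x)/g$ up to a nonzero square. So there are $1+\chi(-gF(x))$ rational points of
$\mathcal K$ with $\xi(x)=0$. Since $\sum_{x\in\PP^1}\chi(b(x))=0$, we obtain
$$
\#C(\FF_q)=q+1-\chi(-g\kappa)\,t(H)+\Sigma,\qquad
\Sigma=\sum_{\xi\in\mathcal K(\FF_q)}\chi(N(\xi)).
$$

The matrix of $N$ is $(v_+\tr{v_-}+v_-\tr{v_+})/2$. By \eqref{lambda}, the
eigenvalues of $MN$ are $0$, $\rho\lambda$ and $\rho(\lambda-1)$. Thus
$$\det(N+yG)=g^{-1}y(y+\rho\lambda)(y+\rho\lambda-\rho).$$
This cubic is separable, so $N+yG$ always has rank at least $2$. Let $\psi$ be a
nontrivial additive character and $\Gamma$ the Gauss sum of $\chi$. Then
$$
(q-1)\Sigma=\frac1{q\Gamma}\sum_{s\neq0}\chi(s)\sum_{y\in\FF_q}\
\sum_{\xi\in\FF_q^3}\psi\bigl(s(N+yG)(\xi)\bigr).
$$
In rank $3$ the inner sum is $\chi(s\det(N+yG))\Gamma^3$. In rank $2$ it is
independent of $s$ and contributes nothing. Hence
$\Sigma=\chi(-1)\sum_y\chi(\det(N+yG))$, and the substitution $y=\rho(x-\lambda)$
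gives $\Sigma=-\chi(-g\rho)\,t(E_\lambda)$.
\end{proof}

\begin{example}
Take $q=5$, $\delta=\kappa=1$, $F=x^4+1$, $\rho=2$ and $\lambda=3$. Then $g=2$,
$t(H)=-4$ and $t(E_\lambda)=2$, so $t(C)=6$. Indeed $C$ is the quartic
$u_0^4+u_1^4+w^4-u_0^2u_1^2+u_0^2w^2-u_1^2w^2=0$, which has no point over $\FF_5$.
\end{example}

\begin{remark}
The formula holds over every extension of $\FF_q$. By Tate's theorem, $\Jac C$ is
therefore isogenous to the twist by $-g_H(\lambda)$ of
$\Jac H^{(\kappa)}\times E_\lambda^{(\rho)}$. So $g_H$ plays on this pencil the
role that $\chi_{18}$ plays in \cite{LRZ}. When $F$ is even the quartics are Ciani
quartics, whose twisting factor was found in \cite{HLP} and identified with
$\chi_{18}$ in \cite{LR}.
\end{remark}

\section{Residue symbols on small sets}\label{part2}

\subsection{Statement and preparation}\label{prep}

We say that a function $e:X\times Y\to\{0,\pm1\}$ \emph{factors} if there are
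signs $e_x$ and $e'_y$ such that $e(x,y)\in\{0,e_xe'_y\}$ for all $x,y$.

\begin{theorem}\label{residue}
Let $D\geq1$ and $0<\gamma<1$. There is $\eta>0$ such that the following holds
for all large primes $p$. Let $A\subset\FF_p$ satisfy $|A|\geq p^{1/2-\eta}$, and
let $\mathcal F\subset\FF_p[T]$ be a set of monic squarefree polynomials of degree
at most $D$. If the Legendre symbol $\bigl(\frac{f(a)}p\bigr)$ factors on
$\mathcal F\times A$, then $|\mathcal F|<p^\gamma$.
\end{theorem}

The proof occupies \S\S\ref{prep}--\ref{operators}. Suppose that
$|\mathcal F|\geq p^\gamma$. Fix the constants
$$
\beta=\frac{\gamma}{4D},\quad m=\Bigl\lceil\frac4\beta\Bigr\rceil+1,\quad
\varepsilon=\frac{\beta}{20(D+1)m},\quad\eta=\frac\varepsilon5,\quad C=mD+1,
$$
and put
$$
E=\lfloor p^\varepsilon\rfloor,\qquad S=(E+1)^{(D+1)m}\leq p^{\beta/10},\qquad
d=\frac{p-1}2 .
$$

Apply the sunflower lemma \cite{ER} to the sets of irreducible factors of the
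members of $\mathcal F$. It gives $\gg p^{\gamma/D}$ members $f_0f$ with $f_0$
fixed and the $f$ pairwise coprime. Keep a set $B$ of $\lceil p^\beta\rceil$
nonconstant such $f$. Remove from $A$ the $O(p^{1/4})$ roots of $f_0$ and of the
members of $B$. On at least half of the remaining set, every $f\in B$ has constant
Legendre symbol. After shrinking $A$ and multiplying each $f$ by a constant, we
may assume that
\begin{equation}\label{hyp}
|A|=\lceil p^{1/2-2\eta}\rceil,\qquad f(a)^d=1\quad(f\in B,\ a\in A).
\end{equation}

We regard $B$ as a subset of $\FF_p^{D+1}$ by taking coefficients. Divide it into
$m$ nearly equal parts, and prune each part as follows. If a polynomial function
of degree at most $E$ on the part is nonzero and has support of size less than
$p^{\beta/2}$, delete this support. Each deletion lowers the dimension of the
space of such functions, so there are at most $S$ deletions. We are left with
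disjoint nonempty sets $B_1,\dots,B_m$ such that
\begin{equation}\label{support}
\parbox{0.8\textwidth}{every nonzero polynomial function of degree at most $E$ on
$B_l$ is nonzero at $p^{\beta/2}$ points or more.}
\end{equation}

Let $\Phi_l(e)$ be the space of polynomial functions of degree at most $e$ on
$B_l$. Its dimension is $1$ for $e=0$ and at most $(E+1)^{D+1}$ for $e=E$. Hence
there is $e_l\in[1,E]$ such that $\Phi_l=\Phi_l(e_l)$ and
$\Phi_l^-=\Phi_l(e_l-1)$ satisfy
\begin{equation}\label{folner}
\dim\Phi_l/\Phi_l^-\leq\vartheta\dim\Phi_l,\qquad
\vartheta=\frac{(D+1)\log(E+1)}E .
\end{equation}

For $0\leq l\leq m$, the space $\Phi_1\otimes\dots\otimes\Phi_l$ consists of
functions on $B_1\times\dots\times B_l$. Let $s_l\leq S$ be its dimension, and let
$(Q_\nu)$ be the product of fixed bases of the factors. For
$\mathbf f=(f_1,\dots,f_l)$ write $[\mathbf f]=f_1\cdots f_l$, a polynomial of
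degree at most $C-1$. Put
$$
J=\lceil Cp/|A|\rceil\asymp p^{1/2+2\eta},\qquad n=d+J .
$$
Let $X_l\subset\FF_p[T]^{s_l}$ be the $\FF_p$-span of the \emph{generators}
$$
\bigl(Q_\nu(\mathbf f)\,T^i\,[\mathbf f]^n\bigr)_\nu,\qquad
\mathbf f\in B_1\times\dots\times B_l,\quad0\leq i<J .
$$
Thus $X_0$ is the space of polynomials of degree less than $J$. We shall see that
\eqref{hyp} makes $X_m$ small, whereas \eqref{support} makes it large. Write
$K=\FF_p(T)$ and $\partial=d/dT$.

\subsection{The upper bound}

\begin{lemma}\label{upper}
We have $\dim X_m=o(p\,s_m)$.
\end{lemma}

\begin{proof}
On $K$-valued functions on $B_1\times\dots\times B_m$, define
$$
(\nabla Q)(\mathbf f)=[\mathbf f]^d\,\partial\bigl([\mathbf f]^{-d}Q(\mathbf f)\bigr)
=\partial Q(\mathbf f)-d\sum_l\frac{f_l'}{f_l}\,Q(\mathbf f).
$$
Let $U_j$ be the $K$-span of the $\nabla^iQ_\nu$ with $i\leq j$. Both $f_l$ and
$f_l'$ are linear functions of the coefficients of $f_l$. So multiplication by
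$f_l'/f_l$ sends the subspace $f_l\Phi_l^-\otimes K$ of $\Phi_l\otimes K$ into
$\Phi_l\otimes K$. By \eqref{folner}, $\dim U_1/U_0\leq m\vartheta s_m$. Moreover
$\nabla$ induces $K$-linear surjections $U_j/U_{j-1}\to U_{j+1}/U_j$. Therefore
$$\dim U_{J-1}\leq s_m(1+m\vartheta J).$$

Consider families $(c_{\mathbf f})$ of polynomials of degree less than $J$, and
impose the conditions
\begin{equation}\label{conditions}
\sum_{\mathbf f}c_{\mathbf f}\,[\mathbf f]^J\,(\nabla^jQ_\nu)(\mathbf f)=0
\qquad\text{for all $\nu$ and all } j<J .
\end{equation}
It suffices to impose them for those $(\nu,j)$ that give a basis of $U_{J-1}$.
Each left side is a polynomial of degree less than $CJ$. So \eqref{conditions}
amounts to at most $CJ\dim U_{J-1}$ linear conditions over $\FF_p$.

Let $a\in A$. Taylor's formula for $[\mathbf f]^{-d}$, together with \eqref{hyp},
gives
$$
Q_\nu(\mathbf f)[\mathbf f]^n\equiv
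\sum_{j<J}\frac{(a-T)^j}{j!}\,[\mathbf f]^J(\nabla^jQ_\nu)(\mathbf f)
\pmod{(T-a)^J}.
$$
Under \eqref{conditions}, the polynomial
$\sum c_{\mathbf f}Q_\nu(\mathbf f)[\mathbf f]^n$ thus vanishes to order $J$ at
every point of $A$. Its degree is less than $Cp\leq J|A|$, so it is zero. Hence
$$
\dim X_m\leq CJs_m(1+m\vartheta J)\ll s_m\,p^{1+4\eta-\varepsilon}\log p,
$$
and $4\eta<\varepsilon$.
\end{proof}

\subsection{Differential operators}\label{operators}

An \emph{annihilator} of $X_l$ is a nonzero family $P=(P_\nu)$ of differential
operators, with coefficients in $\FF_p[T]$, such that $\sum_\nu P_\nu x_\nu=0$ for
all $x\in X_l$. Its \emph{degree} is the largest degree of its coefficients.

For $J\leq N\leq p/4$, form the matrix with one row for each generator $x$ of
$X_l$, the entries of this row being the $\partial^jx_\nu$ for all $\nu$ and all
$j<N$. Let $\rk_l(N)\leq s_lN$ be its rank over $K$. When a row is divided by
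$[\mathbf f]^{n-N}$, its entries become polynomials of degree at most $CN$.

\begin{lemma}\label{siegel}
If $\varrho=\rk_l(N)<s_lN$, then $X_l$ has an annihilator of order less than $N$
and of degree at most $CN\varrho/(s_lN-\varrho)$.
\end{lemma}

\begin{proof}
For degree $G$ there are $(G+1)s_lN$ unknowns. A basis of the rows imposes at most
$\varrho(G+1+CN)$ linear conditions on them.
\end{proof}

\begin{lemma}\label{step}
Let $1\leq l\leq m$ and $J\leq N\leq p/4$, and assume that
$\rk_{l-1}(N)=s_{l-1}N$. Then every annihilator of $X_l$ of order less than $p/4$
has degree at least $\min\bigl(p,\ p^{\beta/2}N/(40S)\bigr)$.
\end{lemma}

\begin{proof}
Put $s=s_{l-1}$ and $M=\lfloor N/2\rfloor$, and extend scalars to
$\overline{\FF}_p$. Choose a root $z_f$ of each $f\in B_l$. These points are
distinct, and none of them is a root of a member of $B_1,\dots,B_{l-1}$.

\emph{Step 1.} Let $c_f$ be the codimension of the image of $X_{l-1}$ in
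$(\overline{\FF}_p[T]/(T-z_f)^M)^s$. We show that $c_f\leq M/2$ with at most
$12CS$ exceptions.

Choose $sN$ generators of $X_{l-1}$ whose rows have a nonzero determinant $W$,
and let $Y$ be their span. For $1\leq i\leq N$, the elements of $Y$ vanishing to
order at least $i$ at $z_f$ form a space of dimension at least $sN-si$. This
dimension is at least $sN-si+c_f$ if $i\geq M$. So the orders of the members of an
adapted basis of $Y$ add up to at least $s\binom N2+Nc_f/2$. Since $\partial^j$
lowers orders by at most $j$, the determinant $W$ vanishes at $z_f$ to order at
least $Nc_f/2$. After removal of the factors $[\mathbf f]^{n-N}$, which do not
vanish at the $z_f$, it has degree at most $CsN^2$. Thus $\sum_fc_f\leq2CsN$, and
the assertion follows.

\emph{Step 2.} Let $P$ be an annihilator of $X_l$ of order exactly $R<p/4$ and of
degree $G<p$. Write its components as $P_{\nu\mu}$, where $\nu$ indexes the basis
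of $\Phi_1\otimes\dots\otimes\Phi_{l-1}$ and $(Q'_\mu)$ is the basis of $\Phi_l$.
For $f\in B_l$, the family $P^f_\nu=\sum_\mu Q'_\mu(f)P_{\nu\mu}$ kills
$f^nX_{l-1}$. We claim that if $c_f\leq M/2$, then the coefficient of $\partial^R$
in every $P^f_\nu$ vanishes at $z_f$ to order at least $M/4$.

We may assume $P^f\neq0$. Put $U=T-z_f$, and give the monomial $U^j\partial^{R-h}$
the weight $j+h$. Let $i$ be the least weight that occurs in $P^f$, say in the
component $\nu$. The coefficient of $U^{x-R+i}$ in $P^f_\nu U^x$ is
$$x(x-1)\cdots(x-R+i'+1)\,I(x),\qquad i'=\min(i,R),$$
where $I$ is a nonzero polynomial of degree at most $i'$. For $n\leq x<n+M$ we
have $R<x<p$, so this coefficient vanishes for at most $i$ of these values of
$x$. With $\mathcal O=\overline{\FF}_p[[U]]$, the induced map
$$
P^f:\ (U^n\mathcal O/U^{n+M}\mathcal O)^s\longrightarrow
U^{n-R}\mathcal O/U^{n-R+M}\mathcal O
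$$
therefore has rank at least $M-2i$. It kills the image of $f^nX_{l-1}$, which has
codimension $c_f$ because $z_f$ is a simple root of $f$. Hence $M-2i\leq M/2$, and
the claim follows.

\emph{Step 3.} Choose $\nu$ such that the coefficients $b_\mu$ of $\partial^R$ in
the $P_{\nu\mu}$ are not all zero. Their span $V$ has dimension at most $S$. By
\eqref{support}, $\sum_\mu Q'_\mu(f)b_\mu\neq0$ for at least $p^{\beta/2}$
polynomials $f\in B_l$. By the first two steps, at each of at least
$p^{\beta/2}/2$ points some nonzero element of $V$ vanishes to order at least
$M/4$.

We conclude as in \cite{GK} and \cite{Co}. The Wronskian of $V$ is nonzero, since
$V$ has a basis with distinct degrees less than $p$. It has degree at most $SG$,
and vanishes at each of these points to order at least $M/4-S\geq N/20$. So
$SG\geq p^{\beta/2}N/40$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{residue}]
Put $N_*=\lfloor p/(10CS)\rfloor$ and
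$N_l=\min(N_*,J\lfloor p^{\beta/4}\rfloor^l)$, so that $N_0=J$ and
$N_{m-1}=N_*$. We prove by induction that $\rk_l(N_l)=s_lN_l$ for $l<m$. This is
clear for $l=0$.

If it fails for some $l\geq1$, there is an annihilator $P$ of order less than
$N_l$. The annihilators $\partial^jP$ with $j<N_l$ have distinct orders, so they
are independent over $K$. Thus $\rk_l(2N_l)\leq(2s_l-1)N_l$. By
Lem.~\ref{siegel} there is an annihilator of order less than $2N_l$ and degree at
most $4CSN_l$. This number is less than $p$. It is also less than
$p^{\beta/2}N_{l-1}/(40S)$, since $S^2\leq p^{\beta/5}$. This contradicts
Lem.~\ref{step}.

Now apply Lem.~\ref{step} with $l=m$ and $N=N_*$. Every annihilator of $X_m$ of
order less than $p/4$ has degree at least $p$. On the other hand, take
$N=\lfloor p/(4C)\rfloor$. By Lem.~\ref{upper},
$\rk_m(N)\leq\dim X_m\leq s_mN/2$. Then Lem.~\ref{siegel} gives an annihilator of
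order less than $N$ and degree at most $CN<p$, a contradiction.
\end{proof}

\subsection{Supersingular parameters}\label{ss}

We recall some facts on elliptic curves \cite{Wa}, \cite{Sc}. Let $t^2<4q$ with
$t$ prime to $p$, or let $t=0$ and $q=p$. Let $\pi$ be a root of $x^2-tx+q$. Every
order of $\QQ(\pi)$ containing $\pi$ is the ring of $\FF_q$-endomorphisms of an
elliptic curve of trace $t$. The order $\ZZ[\pi]$ occurs for $h(t^2-4q)$ curves,
and by Siegel's theorem this class number is $(4q-t^2)^{1/2+o(1)}$. For $q$ odd,
these curves do not have all their $2$-torsion rational, since
$(\pi-1)/2\notin\ZZ[\pi]$.

Let $\Lambda$ be the set of $\lambda$ for which $E_\lambda$ is supersingular. It
has $(p-1)/2$ elements and lies in $\FF_{p^2}$, and each such $E_\lambda$ has trace
$\pm2p$ over $\FF_{p^2}$ \cite[Prop.~2.2]{AT}. Let $\chi_2$ be the quadratic
character of $\FF_{p^2}$.

\begin{proposition}\label{supersingular}
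Fix $D$, and let $p$ be large. Let $\mathcal M$ be a set of monic irreducible
polynomials over $\FF_{p^2}$ of degree at most $D$. If $\chi_2(\mu(\lambda))$
factors on $\mathcal M\times\Lambda$, then $|\mathcal M|\leq p^{1/5}$.
\end{proposition}

\begin{proof}
Put $\sigma(x)=1-x$, $\omega(x)=1/(1-x)$ and $\phi(x)=1-x^p$. Choose
$\iota\in\FF_{p^2}^\times$ with $\iota^p=-\iota$. The fixed points of $\phi$ in
$\overline{\FF}_p$ are the elements $\frac12+a\iota$ with $a\in\FF_p$. Let $A$ be
the set of $a$ for which this element lies in $\Lambda$.

Take a curve over $\FF_p$ of trace $0$ with endomorphism ring $\ZZ[\pi]$. It has
exactly one rational point of order $2$. Its points of order $2$ thus have
abscissae $e_1\in\FF_p$, $e_2$ and $e_2^p$, and $(e_1-e_2)/(e_2^p-e_2)$ is an
element of $\Lambda$ fixed by $\phi$. So $|A|\gg h(-4p)=p^{1/2+o(1)}$.

It suffices to show that $|\mathcal M|\ll p^{1/6}$ when all $\mu\in\mathcal M$
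have the same degree and are prime to $x(x-1)(x^2-x+1)$. The set $O$ of roots of
$\mu$ is an orbit of $\phi^2$. Suppose that $O$ and $\omega^{-1}O$ are both stable
under $\phi$. Since $\phi\omega^{-1}=\omega\phi$, the set $O$ is stable under
$\omega$. For $z\in O$, both $\sigma z$ and $\omega z$ are then Galois conjugates
of $z$ over $\FF_p$, so $\sigma\omega z=\omega\sigma z$. This forces
$z^2-z+1=0$, which was excluded.

The map $\omega$ preserves $\Lambda$, so the hypothesis still holds when every $O$
is replaced by $\omega^{-1}O$. Keeping half of $\mathcal M$, we may therefore
assume that $\phi O\neq O$ for all $\mu$. Let $\bar\mu$ be the conjugate of $\mu$
over $\FF_p$. Then
$$
f_\mu(T)=\mu(\tfrac12+\iota T)\,\bar\mu(\tfrac12-\iota T)\in\FF_p[T]
$$
is squarefree, and its roots determine $\mu$ up to two choices. For $a\in\FF_p$,
the Legendre symbol of $f_\mu(a)$ is $\chi_2(\mu(\frac12+a\iota))$. Make the
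$f_\mu$ monic and apply Th.~\ref{residue} with $\gamma=1/6$.
\end{proof}

\section{The case of a square field}\label{part3}

From now on $k$, $p$, $r$ and $q$ are as in Th.~\ref{main}. In particular
$q\equiv1\pmod 8$.

\subsection{Curves of genus $2$ with given trace}

Write $g_H=c\,\lambda^i(\lambda-1)^jg_H^0$, with $g_H^0$ monic and prime to
$\lambda(\lambda-1)$. By Lem.~\ref{cubic}, $i,j\leq1$ and $g^0_H$ is not constant.
We call a curve of genus $2$ \emph{suitable} if it has a marking for which $g_H^0$
is irreducible over $\FF_q$.

\begin{lemma}\label{eight}
If $t(H)$ is odd and $8$ divides $\#\Jac H(\FF_q)$, then $H$ is suitable.
\end{lemma}

\begin{proof}
The number of rational Weierstrass points is odd, like $\#H(\FF_q)$. The rational
points of order $2$ of $\Jac H$ correspond to the Galois stable pairs of
Weierstrass points, and there is at least one. So the Galois orbits have sizes
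$1,2,3$ or $1,1,1,3$. There are then at most three rational points of order $2$,
and one of them, say $P$, lies in $2\Jac H(\FF_q)$.

Write $H$ as $y^2=(x^2-\delta)F(x)$ with $\deg F=4$, the first factor
corresponding to $P$. The divisor of the function $x^2-\delta$ is divisible by
$2$. By Weil reciprocity, evaluating this function on divisors gives a homomorphism
$\Jac H(\FF_q)\to\FF_q^\times/\FF_q^{\times2}$. Now $P$ is represented by the sum
of the four Weierstrass points with $F=0$, minus twice a rational fibre of $x$. Its
image is thus $F_+F_-$, which must be a square. So $H$ has a marking, and $g_H$ is
irreducible by Lem.~\ref{cubic}.
\end{proof}

\begin{proposition}\label{supply}
Let $s$ be an integer with $0\leq s\leq4r-4$ or $s=4r$. There are at least
$p^{1/4}$ suitable curves of trace $\pm s$ that are pairwise nonisomorphic over
$\overline{\FF}_q$.
\end{proposition}

\begin{proof}
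A curve of genus $1$ or $2$ has a bounded number of twists, and a curve of genus
$2$ has a bounded number of elliptic quotients of degree $2$. We use these facts
without further mention.

\emph{Case $s=4r$.} For $\nu\in\Lambda\setminus\{-1\}$ take
$$H:\ y^2=(x^2-1)(x^2+\nu)(x^2+\nu^{-1}).$$
Its two elliptic quotients are isomorphic to each other, and to $E_\nu$ up to a
quadratic twist. So $t(H)=\pm4r$. By Lem.~\ref{cubic}(3) and \eqref{lambda}, the
roots $\theta=a_2/2$ and $\theta=-1$ of $\det M$ give the two values $\lambda=0,1$.
Thus $g_H^0$ has degree $1$.

\emph{Case $s$ even, $s\leq4r-4$.} Define the \emph{type} of an elliptic curve
$y^2=x(x^2+Ax+B)$ to be $(\chi(B),\chi(A^2-4B))$. The second sign is $+$ when all
the $2$-torsion is rational. The isogeny with kernel $(0,0)$ exchanges the two
signs. From \S\ref{ss} we obtain the following curves, for $t$ prime to $p$ and
$|t|<2r$.
\begin{itemize}
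\item If $t\equiv0\pmod4$, there are $\gg r^{1/3}$ curves of type $(-,-)$, since
the number of points is $2$ modulo $4$.
\item If $t\equiv2\pmod4$, the curves with ring $\ZZ[\pi]$ have a rational point of
order $4$, so they have type $(+,-)$. Their quotients give $\gg r^{1/3}$ curves of
type $(-,+)$.
\end{itemize}
There is also a curve of type $(+,+)$ for $t=2r$ and for $t=2r-16$, namely one on
which $(\pi-r)/4$ is an endomorphism.

If $4\mid s$, fix $E_1$ of type $(+,+)$ and trace $2r$ or $2r-16$. Otherwise, fix
$E_1$ of type $(+,-)$ and trace $2r-4$ or $2r-8$. In each case take the first
value unless $p$ divides $t_2=s-t(E_1)$. Then $t_2$ is prime to $p$ and
$|t_2|<2r$. Let $E_2$ run through the curves of trace $t_2$ and of type $(-,+)$,
respectively $(-,-)$, with $j(E_2)\neq j(E_1)$.

The second signs agree. So a homography over $\FF_q$ sends the three roots for
$E_2$ to those for $E_1$, fixing the root $0$. It does not fix $\infty$. After a
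translation and a scaling we may write
$$
E_1:\ y^2=f(x),\qquad E_2:\ y^2=xf(x),\qquad f=a_4(x-\delta)(x-e)(x-e'),
$$
where $\delta$ is the distinguished root; the scaling serves to select the right
twist of $E_2$. The curve $H:y^2=f(x^2)$ has trace $s$. It has a marking, because
$F_+=F_-$. The first signs of $E_1$ and $E_2$ are the characters of
$(\delta-e)(\delta-e')$ and $(\delta^{-1}-e^{-1})(\delta^{-1}-e'^{-1})$. They are
opposite, so $a_0a_4=a_4^2ee'$ is not a square. By Lem.~\ref{cubic}(3), $H$ is
suitable.

\emph{Case $s$ odd.} Put $c=4r-s\geq5$. We construct Jacobians on which
$\pi+\bar\pi$ has eigenvalues $2r-\alpha$ and $2r-\alpha'$, where
$\alpha+\alpha'=c$ and $4$ divides $\alpha\alpha'$. Such a Jacobian and its twist
have
$$(r-1)^4+c(r-1)^2+\alpha\alpha'\quad\text{and}\quad
(r+1)^4-c(r+1)^2+\alpha\alpha'$$
points. One of these numbers is divisible by $8$, so Lem.~\ref{eight} applies to
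the curve or to its twist. Recall that a principally polarized surface over $\FF_q$
is a Jacobian, a polarized product, or a restriction of scalars
\cite[Th.~1.3]{HNR}. The last has trace $0$ and cannot occur here.

Suppose first that $c\geq7$. Choose $\Delta\in\{17,97\}$ if
$c^2\equiv1\pmod{16}$, and $\Delta\in\{41,73\}$ if $c^2\equiv9\pmod{16}$. Take the
first value unless $p\mid c^2-\Delta$. The field $K_0=\QQ(\sqrt\Delta)$ has class
number $1$ and a unit of norm $-1$. The number $\alpha=(c+\sqrt\Delta)/2$ generates
its ring of integers $\mathcal O_0$. Both conjugates of $\alpha$ lie in
$(0,2r+5)$, and its norm is divisible by $4$ and prime to $p$. So
$\pi+\bar\pi=2r-\alpha$ defines a simple ordinary isogeny class, with
$R=\ZZ[\pi,\bar\pi]=\mathcal O_0[\pi]$.

By Deligne \cite{De} and Howe \cite[\S4]{Ho}, the surfaces in this class correspond
to the classes of fractional $R$-ideals $I$. A principal polarization is given by
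a purely imaginary $\xi$, with prescribed signs at the two infinite places, such
that $\Tr(\xi x\bar y)$ is unimodular on $I$. If $I$ is invertible, then
$I\bar I=\nu R$ with $\nu\in K_0$, and the signs of $\nu$ can be chosen freely. We
may take $\xi^{-1}=\nu(\pi-\bar\pi)\sqrt\Delta$. This gives at least $\#\Pic R$
Jacobians. The discriminant $\alpha(\alpha-4r)$ of $R$ over $\mathcal O_0$ has norm
at least $r^2$, and there are only four fields $K_0$. The Brauer--Siegel theorem
and the class number formula for orders give $\#\Pic R\gg r^{1/2}$.

Suppose finally that $c=5$, and take $\alpha=1$, $\alpha'=4$. Let $E_1$ and $E_2$
have traces $2r-1$ and $2r-4$, and endomorphism rings $\ZZ[\pi_1]$ and
$\ZZ[\pi_2]$. The traces are congruent modulo $3$ and Frobenius is not scalar on
$E_i[3]$. So there is an equivariant isomorphism $E_1[3]\to E_2[3]$. It preserves
or inverts the Weil pairing.

The fields $\QQ(\pi_i)$ are not both $\QQ(\sqrt{-3})$, for $4r-1=3y^2$ and
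$r-1=3x^2$ would give $y^2-4x^2=1$. So some large prime $\ell\equiv2\pmod3$ splits
in one of them. The action of a prime above $\ell$ permutes the corresponding
curves, and composing with its isogeny reverses the effect on the pairing. Hence
at least half of the pairs $(E_1,E_2)$ have an isomorphism that inverts the
pairing. The quotient of $E_1\times E_2$ by its graph is principally polarized. Its
only elliptic subvarieties over $\FF_q$ are $E_1$ and $E_2$, on which the
polarization has degree $3$. It is therefore a Jacobian, and it determines the
pair. We obtain $\gg r^{1/2}$ curves.
\end{proof}

\subsection{The ends of the Weil interval}

\begin{lemma}\label{parity}
Let $X/\FF_q$ have genus $3$. If $\pi+\bar\pi$ acts on $\Jac X$ as an odd integer,
then $X$ is not hyperelliptic.
\end{lemma}

\begin{proof}
On the $2$-torsion we have $\pi^2+\pi+1=0$, so $\pi$ has order $3$ and no nonzero
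fixed point. If $X$ were hyperelliptic, Frobenius would act on its eight
Weierstrass points with order $3$. It would fix two of them, and their difference
would be a rational point of order $2$.
\end{proof}

\begin{proposition}\label{excluded}
No curve of genus $3$ over $\FF_q$ has trace $\pm(6r-1)$, $\pm(6r-2)$ or $6r-3$.
\end{proposition}

\begin{proof}
Let $t(X)=e(6r-c)$ with $e=\pm1$ and $1\leq c\leq3$. Write the roots of the real
Weil polynomial as $e(2r-\alpha_i)$. The $\alpha_i$ are nonnegative algebraic
integers with sum $c$. By a theorem of Howe and Lauter \cite[Th.~3.1]{HL}, the real
Weil polynomial of a curve is never $(x-2er)^nh_0$ with $n\geq1$, $h_0$ nonconstant
and ordinary, and $h_0(2er)$ squarefree. If some $\alpha_i$ is zero, the product of
the nonzero ones is $1$, $2$ or $3$, and this theorem applies. Otherwise the
inequality of arithmetic and geometric means gives $c=3$ and
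$\alpha_1=\alpha_2=\alpha_3=1$.

It remains to exclude $e=1$, that is, $\pi+\bar\pi=2r-1$. We use the descent idea
of Serre \cite[Appendix]{La1}. The endomorphism $\varpi=\pi-r$ satisfies
$$\varpi\bar\varpi=r,\qquad\varpi^2=-\pi .$$
Both $\pi$ and $r$ factor through the relative Frobenius
$\Jac X\to\Jac X^{(r)}$, so $\varpi$ does too. As $\varpi\bar\varpi=r$, the
resulting map $\Jac X^{(r)}\to\Jac X$ is an isomorphism of polarized varieties. By
Torelli's theorem, $\pm\varpi$ is induced by a purely inseparable map
$\psi:X\to X$ of degree $r$, over $\overline{\FF}_q$. Then $\psi^2$ is the
Frobenius of $X$ followed by an automorphism, and this automorphism acts as $-1$ on
$\Jac X$. So $X$ is hyperelliptic, contrary to Lem.~\ref{parity}.
\end{proof}

The opposite sign is obtained from a Hermitian lattice, as in \cite{La2}.

\begin{proposition}\label{three}
There is a smooth plane quartic over $\FF_q$ with trace $-(6r-3)$.
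\end{proposition}

\begin{proof}
Let $E/\FF_r$ have trace $1$, Frobenius $\varpi$ and endomorphism ring
$R=\ZZ[\varpi]$. The ring $R/11R$ has at least ten elements of norm $9$. So there is
$z\in R$ with $z\bar z\equiv-2\pmod{11}$ and $z\notin\ZZ+11R$. Give $E^3$ the
product polarization of degrees $2,22,11$. The subgroup
$$\{(\varpi x,x,0)\mid x\in E[2]\}+\{(0,y,zy)\mid y\in E[11]\}$$
is maximal isotropic in its kernel and meets each factor trivially. The quotient
$A$ is principally polarized over $\FF_r$. Over $\overline{\FF}_r$ we have
$$
\Hom(E,A)=R^3+R\,(\varpi/2,1/2,0)+R\,(0,1/11,z/11),
$$
with degree form $2|x_1|^2+22|x_2|^2+11|x_3|^2$. For large $r$, a vector of degree
at most $22$ has rational coordinates. It then lies in $\ZZ^3$, since
$\varpi\notin\ZZ+2R$ and $z\notin\ZZ+11R$.

Consequently none of the three standard basis vectors is a sum of two nonzero
orthogonal vectors. If $A$ were geometrically decomposable, each of them would map
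$E$ into one factor. One of them would then be an isomorphism onto an elliptic
factor and would have degree $1$, which is false. By Th.~\ref{twist}, $A$ becomes a
Jacobian over the quadratic extension $\FF_q$. There $\pi+\bar\pi=1-2r$, so the
trace is $3-6r$, and the curve is a plane quartic by Lem.~\ref{parity}.
\end{proof}

\subsection{Proof of the main theorem}

The conditions in Th.~\ref{main} are necessary by Weil's bound and
Prop.~\ref{excluded}. The trace $-(6r-3)$ is given by Prop.~\ref{three}. Every other
allowed trace has the form $\pm s\pm2r$ with $s$ as in Prop.~\ref{supply}. Fix such
an $s$, and let $\mathcal H$ be the set of marked curves provided by that
proposition.

For $H\in\mathcal H$ and $\lambda\in\Lambda$ with $g_H(\lambda)\neq0$,
Prop.~\ref{pencil} gives smooth plane quartics of trace
$$
\chi(\kappa g_H(\lambda))\,t(H)+e(H,\lambda),\qquad
e(H,\lambda)=\chi(\rho\,g_H(\lambda))\,t(E_\lambda)=\pm2r .
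$$
The first term takes both values $\pm s$ as $\kappa$ varies. So it is enough to show
that $e(H,\lambda)$ is not constant.

Suppose it is constant. Then $\chi(g_H(\lambda))$ factors on
$\mathcal H\times\Lambda$. Keep a quarter of $\mathcal H$ on which the orders of
$g_H$ at $0$ and $1$ are fixed. Then $\chi(g_H^0(\lambda))$ factors as well. Let
$\mu_H$ be the minimal polynomial over $\FF_{p^2}$ of a root of $g_H^0$; its degree
is at most $3k$. Since $g_H^0$ is irreducible, its norm from $\FF_q$ to $\FF_{p^2}$
is $\mu_H^j$ for a divisor $j$ of $k$. As $k$ is odd,
$$\chi(g_H^0(\lambda))=\chi_2(\mu_H(\lambda))\qquad(\lambda\in\Lambda).$$
Each $\mu_H$ comes from at most $k$ polynomials $g^0_H$. By Lem.~\ref{cubic}(2)
there are thus $\gg p^{1/4}$ distinct $\mu_H$. This contradicts
Prop.~\ref{supersingular}, and the theorem is proved. \qed

\subsection{Beyond these fields}

The proofs of Prop.~\ref{excluded} and Prop.~\ref{three} do not use that $k$ is
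odd. For even $k$, however, the norm of $g_H^0$ can be a square. For fixed $p$ and
growing $k$, the set $\Lambda$ is too small.

\begin{itemize}
\item Does the list in Th.~\ref{main} hold for all large odd squares $q$?
\end{itemize}

Our method does not reach the ends of the Weil interval when $q$ is not a square.
Over $\FF_{p^2}$ the extremal elliptic curves that we use form a set of size about
$p^{1/2}$ on a line over $\FF_p$. Over $\FF_p$ itself there are at most
$p^{1/4+o(1)}$ extremal curves, far below the range of Th.~\ref{residue}.

\begin{itemize}
\item Is the number of missing traces in genus $3$ bounded independently of $q$?
\end{itemize}

\end{document}
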